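\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1: }}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic completeness for time-dependent point interactions:
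$n$ centres trap at most $n$ states.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non autonomous Schr\"odinger equation with $n$ point interactions in $\R^3$
is studied for arbitrary couplings in $L^2_{loc}$, with no condition on their
sign, size, periodicity or behaviour at infinity. We prove that the range of the
wave operator has codimension at most $n$. For bounded Lipschitz couplings, this
codimension is bounded at most times by the number of bound states of the frozen
Hamiltonian, up to an arbitrarily small shift of the coupling. Both bounds are
attained. For $i\partial_tu=-\partial_x^2u+\alpha(t)\delta_0u$ on the line, at
most one state fails to scatter, at most one state is lost at a singular time of
$\alpha$, and a smoothing estimate holds modulo one state, uniformly in
$\alpha$. The proofs rest on an exact paraproduct identity in the time variable.
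\end{abstract}

\noindent\textit{keywords:} Point interactions, non autonomous Cauchy problems,
asymptotic completeness, ionization.

\section{Introduction}

We study the large time behaviour of a quantum particle subject to point
interactions whose strength varies in time. The simplest model is
\begin{equation}\label{eq.line}
i\partial_tu=-\partial_x^2u+\alpha(t)\delta_0u\qquad\text{in }L^2(\R),
\end{equation}
where $\alpha$ is real and the last term stands for the condition
$\partial_xu(t,0^+)-\partial_xu(t,0^-)=\alpha(t)u(t,0)$. Its even part is the
radial part, for $n=1$, of the following model. Fix distinct points
$y_1,\dots,y_n\in\R^3$, put $d_{jl}=|y_j-y_l|$, and for $v\in\C^n$ and
$\Im\sqrt z\ge0$ set
\[
G_zv=\sum_jv_j\frac{e^{i\sqrt z|x-y_j|}}{4\pi|x-y_j|},\qquad
M_{jj}(z)=\frac{i\sqrt z}{4\pi},\qquad
M_{jl}(z)=\frac{e^{i\sqrt z\,d_{jl}}}{4\pi d_{jl}}\quad(j\ne l).
\]
On the positive axis we take boundary values from above. Every Hermitian
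$n\times n$ matrix $A$ defines a selfadjoint operator in $L^2(\R^3)$ by
\begin{gather*}
D(H_A)=\big\{\varphi+G_zv\ \big|\ \varphi\in H^2(\R^3),\ v\in\C^n,\
(\varphi(y_j))_j=(A-M(z))v\big\},\\
(H_A-z)(\varphi+G_zv)=(-\Delta-z)\varphi ,
\end{gather*}
for any $z\notin[0,\infty)$; see \cite{Albeverio,Posilicano}. Diagonal matrices
give the usual local interactions. We write $\nu(A)\le n$ for the number of
negative eigenvalues of $H_A$, counted with multiplicity, and consider
\begin{equation}\label{eq.Cauchy}
i\partial_tu=H_{A(t)}u,\qquad u_{|t=0}=u_0 .
\end{equation}
When $A$ is a step function, the propagator $U(t,s)$ is a product of unitary
groups. For $A\in L^2_{loc}$ it is defined by continuity
(Proposition~\ref{pr.charge}). In both models, the wave operator and the space
of \emph{trapped states} are
\[
\Omega=\operatorname*{s-lim}_{t\to+\infty}U(0,t)e^{it\Delta},\qquad
\cB=(\Ran\Omega)^\perp=\big\{u_0\ \big|\ e^{-it\Delta}U(t,0)u_0\rightharpoonup0\big\}.
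\]
For a constant coupling, $\cB$ is spanned by the eigenfunctions. For a variable
one there is neither a conserved energy nor a spectral theorem, and two
questions arise:
\begin{itemize}
\item how many states can be kept from scattering by a suitable choice of
$t\mapsto A(t)$;
\item whether a modulation can bind more states than the Hamiltonians
$H_{A(t)}$ themselves.
\end{itemize}

The dynamics for smooth couplings was constructed by Sayapova and Yafaev
\cite{SY}. Hmidi, Mantile and Nier \cite{HMN} showed, by paraproduct estimates
for the equation satisfied by the charge, that $\alpha\in H^{1/4}_{loc}$ is
enough in \eqref{eq.line}; their paper is our starting point. The scattering
problem for one centre goes back to Yafaev \cite{Yaf1,Yaf2}, who found solutions
resembling bound states, as well as conditions, such as a nonnegative coupling,
under which $\Omega$ is unitary. Later work dealt mostly with periodic
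couplings. Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved complete
ionization for \eqref{eq.line} under a genericity condition on the Fourier
coefficients of $\alpha$, and exhibited non constant couplings for which a
localized state survives. Correggi, Dell'Antonio, Figari and Mantile
\cite{CDFM} treated one centre in $\R^3$ under the same condition. Harmonic
forcing of several centres on the line is studied in \cite{CLR}.

For an arbitrary time dependence, the available results concern regular
potentials. A solution is then the sum of a free wave and a weakly bound part.
The latter is localized in dimension $d\ge5$, by the double Duhamel argument of
Tao \cite{Tao}, while in low dimensions it may spread slowly; see the review
\cite{Soffer} and the recent work of Soffer and Stewart \cite{SS}. These results
describe one solution at a time and do not count the weakly bound states. To our
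knowledge, even the finiteness of $\dim\cB$ for \eqref{eq.line} with a general
bounded $\alpha$ is not in the literature.

Our aim is to show that the count valid for constant couplings persists under
any driving. A set $Z\subset(0,\infty)$ has \emph{density zero} if
$|Z\cap[0,\rho]|=o(\rho)$ as $\rho\to\infty$.

\begin{theorem}\label{th.main}
Let $A\in L^2_{loc}(\R)$ take its values in the Hermitian $n\times n$ matrices.

\noindent\textbf{1)} The problem \eqref{eq.Cauchy} has a strongly continuous
unitary propagator, and $\Omega$ exists.

\noindent\textbf{2)} One has $\dim\cB\le n$. Thus there are $m\le n$ orthonormal
solutions $\psi_1,\dots,\psi_m$ such that, for every $u_0\in L^2(\R^3)$,
\[
\lim_{t\to+\infty}\Big\|U(t,0)u_0-e^{it\Delta}\Omega^*u_0
-\sum_{j=1}^m\langle\psi_j(0),u_0\rangle\psi_j(t)\Big\|_{L^2}=0 .
\]
\textbf{3)} If $A$ is bounded and Lipschitz on $\R$, then for every
$\varepsilon>0$
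\[
\dim\cB\le\nu\big(A(t)-\varepsilon\big)
\]
for all $t>0$ outside a set of density zero.
\end{theorem}

\begin{corollary}\label{co.per}
\textbf{1)} If $A\in L^2_{loc}$ has period $T_0$, then $U(T_0,0)$ has no
singular continuous spectrum and at most $n$ eigenvalues, counted with
multiplicity.

\noindent\textbf{2)} If $A$ is Lipschitz and almost periodic, then for every
$t_0$ the dimension of $\cB$ is at most the number of nonpositive eigenvalues of
$A(t_0)-M(0)$. In particular, all states scatter as soon as $A(t_0)>M(0)$ at one
instant.
\end{corollary}

On the line, the symmetries of the equation give more.

\begin{theorem}\label{th.line}
Consider \eqref{eq.line} with a real function $\alpha$.

\noindent\textbf{1)} If $\alpha\in L^2_{loc}(\R)$, then $\Omega$ exists and
$\dim\cB\le1$. If $\alpha$ is bounded and Lipschitz, and
$\{t>0\,|\,\alpha(t)\ge\varepsilon\}$ is not of density zero for some
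$\varepsilon>0$, then $\Omega$ is unitary.

\noindent\textbf{2)} There is an absolute constant $C$ such that, for every
$\alpha\in L^2_{loc}(\R)$, every two dimensional space $E\subset L^2(\R)$ and
every $\eta>0$,
\[
\Big|\Big\{t\in\R\ \Big|\ \inf_{u_0\in E,\ \|u_0\|=1}
\int_\R\frac{|U(t,0)u_0|^2}{x^2}\,dx>\eta\Big\}\Big|\le\frac C\eta .
\]
\textbf{3)} Let $\alpha\in L^2_{loc}([-1,0))$, with an arbitrary singularity at
$t=0$. There is a subspace $\cB_0$ of dimension at most one such that, as
$t\uparrow0$, $U(t,-1)$ tends weakly to $0$ on $\cB_0$, and converges strongly
on $\cB_0^\perp$ to a unitary map from $\cB_0^\perp$ onto $L^2(\R)$.
\end{theorem}

\begin{remark}\rm
The bounds are attained: for $A=-\kappa\,\mathrm{Id}$ with $\kappa$ large,
$\dim\cB=\nu(A)=n$, and for $\alpha=-2/|t|$ the space $\cB_0$ is not trivial.
The shift $\varepsilon$ is needed. Indeed, for $n=2$ and
$A=-(4\pi d_{12})^{-1}\mathrm{Id}$ one has $\nu(A)=1$, while $G_0(1,-1)$ is a
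second eigenfunction, with energy zero. Planar point interactions and moving
centres are not covered by our proof.
\end{remark}

\begin{remark}\rm
Theorem~\ref{th.main} is not a consequence of the finite rank of the
perturbation alone. On the line, put two interactions of strength $t^2$ at $0$
and $\pi$. Let $\phi_j=1_{[0,\pi]}\sin jx$, and let $\chi_j\in C_0^\infty$ be
equal at $0$ and $\pi$ to the jumps of $\phi_j'$. Then
$e^{-ij^2t}(\phi_j+t^{-2}\chi_j)$ satisfies the boundary conditions and solves
the equation up to $O(t^{-2})$ in $L^2$. By Duhamel's formula, infinitely many
orthogonal states are trapped.
\end{remark}

Here is the idea of the proof. A solution has at each time a charge
$q(t)\in\C^n$. Selfadjointness says that the product of $q$ with the
corresponding boundary value is real, so that this product is determined by its
negative time frequencies. This yields an identity in which a term vanishing
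with $q(t)$ equals a positive quantity plus terms governed by the radiation. For
a trapped state of norm one, these terms are at least $(1-o(1))/(2\pi t)$ at
most times. The charge of a trapped state cannot vanish at such a time, and
$\cB$ embeds in $\C^n$.

Part 1) of Theorem~\ref{th.main} is a routine variant of the method of
\cite{SY,HMN}; for the critical $L^2$ theory of the nonlinear model see
\cite{HKV}. That the charge of a Floquet bound state has a one-sided spectrum is
used in \cite{CCLR,CDFM}, and a different sign property of the charge equation
is used in \cite{HKV}. Our identity was suggested by the pointwise inequality of
C\'ordoba and C\'ordoba \cite{CC} for the half Laplacian, applied in the time
variable.

We end with notation. Scalar products are antilinear in the first argument. The
Fourier transform in time is $\widehat q(\tau)=\int e^{i\tau t}q(t)\,dt$, so
that $D=i\partial_t$ has symbol $\tau$. We set
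$P_{>\lambda}=1_{(\lambda,\infty)}(D)$, $P_+=P_{>0}$ and $P_-=1-P_+$. The
paraproduct $\Pi$, the space $\cX$, the form $\Phi$ and the square function
$\cS$ are defined in Appendix~\ref{se.para}. We say that $g(t)\to c$ \emph{in
density} if $\{t>0\,|\,|g(t)-c|>\delta\}$ has density zero for every
$\delta>0$. Unless otherwise stated, the constants in $\lesssim$ depend only on
the points $y_j$.

\section{Proof of Theorem~\ref{th.main}}

We reduce the problem to an equation for the charge, derive the identity on a
finite interval $(0,T)$, and let $T$ tend to infinity.

\subsection{Preliminary remarks}

\begin{itemize}
\item Krein's formula \cite{Albeverio,Posilicano} reads
\begin{equation}\label{eq.Krein}
(H_A-z)^{-1}=(-\Delta-z)^{-1}+G_z(A-M(z))^{-1}G_{\bar z}^* .
\end{equation}
For $\lambda<0$ one has $M'(\lambda)=G_\lambda^*G_\lambda>0$, and
$M(\lambda)\to-\infty$ as $\lambda\to-\infty$. Hence $\nu(A)$ is the number of
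negative eigenvalues of $A-M(0)$. We set
\[
K(t)=A(t)-M(0),\qquad N(\lambda)=M(\lambda)-M(0),\qquad R(\lambda)=\Re N(\lambda).
\]

\item Let $\mathfrak h=L^2(S^2,\frac{d\omega}{4\pi})$. For $\tau\ge0$ define
$\Gamma(\tau):\C^n\to\mathfrak h$ by
$\Gamma(\tau)v=\sum_jv_je^{-i\sqrt\tau\,\omega\cdot y_j}$. The entries of
$\Gamma^*\Gamma$ are $\sin(\sqrt\tau d_{jl})/(\sqrt\tau d_{jl})$. Thus
$\Im M(\tau)=\frac{\sqrt\tau}{4\pi}\Gamma^*\Gamma$ for $\tau>0$, while
$\Im M(\tau)=0$ for $\tau\le0$. Moreover
\begin{equation}\label{eq.Gamma}
|\Gamma|\lesssim1,\qquad|\Gamma'|\lesssim\tau^{-1/2},\qquad
|(\Gamma^*\Gamma)'|\lesssim\tau^{-1},\qquad
\Gamma^*\Gamma\ge c_\mu>0\ \text{ for }\tau\ge\mu>0 .
\end{equation}
For the last bound, note that $\Gamma^*\Gamma\to\mathrm{Id}$ at infinity and that
$\Gamma(\tau)$ is injective for $\tau>0$. Indeed, if $\Gamma(\tau)v=0$, the
outgoing wave $G_\tau v$ has zero far field. By Rellich's lemma and analyticity
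it vanishes away from the centres, and $v=0$.

\item For $k>0$ one has $R'_{jl}(-k^2)=e^{-kd_{jl}}/(8\pi k)$ and
$R'_{jl}(k^2)=-\sin(kd_{jl})/(8\pi k)$. In particular
$|R'(\lambda)|\lesssim|\lambda|^{-1/2}$. There are $c_1,C_1>0$ and
$\ell_1\in(0,1)$ such that
\begin{equation}\label{eq.pos}
R'(\lambda)\ge c_1(1+|\lambda|)^{-1/2}\quad(\lambda<0),\qquad
R'(\lambda)\ge c_1-C_1\Gamma^*\Gamma(\lambda)\quad(0<\lambda\le\ell_1).
\end{equation}
Indeed, for $\lambda<0$,
\[
\langle v,R'(\lambda)v\rangle=\int_{\R^3}
\frac{|\sum_jv_je^{-i\xi\cdot y_j}|^2}{(|\xi|^2-\lambda)^2}\,\frac{d\xi}{(2\pi)^3}
\]
is positive definite and increasing in $\lambda$, and
$8\pi|\lambda|^{1/2}R'(\lambda)\to\mathrm{Id}$ at $-\infty$. This is the first
bound. On $\ker\Gamma(0)=\{\sum v_j=0\}$, the form
$\langle v,R'(\lambda)v\rangle$ has the same limit
$-\frac1{8\pi}\sum d_{jl}\bar v_jv_l$ from both sides of $0$. So $R'(0^+)$ is
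positive definite on $\ker\Gamma(0)$. Therefore
$R'(0^+)+C_1\Gamma^*\Gamma(0)>0$ for large $C_1$, and the second bound follows
by continuity.

\item For $\phi\in L^2(\R^3)$, let $\widetilde\phi(\tau)\in\mathfrak h$ be the
function $\omega\mapsto\int e^{-i\sqrt\tau\,\omega\cdot x}\phi(x)\,dx$. Then
$\|\phi\|^2=\frac1{4\pi^2}\int_0^\infty\sqrt\tau\,|\widetilde\phi|^2d\tau$. Put
$Wq=\int e^{-is\Delta}\sum_jq_j(s)\delta_{y_j}\,ds$. This operator is bounded
from $H^{1/4}(\R;\C^n)$ to $L^2(\R^3)$, its adjoint is
$W^*\phi=\big((e^{it\Delta}\phi)(y_j)\big)_j$, and
\begin{equation}\label{eq.W}
\widetilde{Wq}=\Gamma\widehat q,\qquad
\widehat{W^*\phi}=1_{\tau>0}\frac{\sqrt\tau}{2\pi}\Gamma^*\widetilde\phi,\qquad
iW^*W=M(D)-M(D)^* .
\end{equation}

\item We use the following classical facts (compare the appendices of
\cite{HMN}). One has $H^{1/4}(\R)\subset L^4$. Indicators of intervals are
uniformly bounded multipliers of $H^{\pm1/4}$, strongly continuous with respect
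to the endpoints. No nonzero element of $H^{-1/4}$ has finite support. Finally,
a Fourier multiplier which is holomorphic and polynomially bounded in the upper
half plane is \emph{causal}: it preserves the property of vanishing on
$(-\infty,t_0)$.
\end{itemize}

\subsection{Reduced equation for the charge}

\begin{proposition}\label{pr.charge}
For $u_0\in L^2(\R^3)$ there is a unique $q:(0,\infty)\to\C^n$ such that, for all
$T>0$, $q^T:=1_{[0,T]}q$ belongs to $H^{1/4}$ and
\begin{equation}\label{eq.charge}
Aq^T=M(D)q^T+W^*u_0\qquad\text{on }(0,T).
\end{equation}
The map $u_0\mapsto q^T$ is bounded and depends continuously, in operator norm,
on $A\in L^2(0,T)$. The formula
\begin{equation}\label{eq.w}
U(T,0)u_0=e^{iT\Delta}w_T,\qquad w_T=u_0+iWq^T,
\end{equation}
and its time translates define a strongly continuous unitary propagator, which is
the product of the groups $e^{-itH_A}$ when $A$ is a step function. The wave
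operator $\Omega$ exists.
\end{proposition}

\begin{proof}
Fix $T$ and extend $A_{|[0,T]}$ by a constant. Give $H^{1/4}$ the norm
$\|p\|_\beta=\||D+i\beta|^{1/4}p\|_{L^2}$, and $H^{-1/4}$ the dual norm. Since
$|M(z)^{-1}|\lesssim|z|^{-1/2}$ for large $\Im z$, the operator
$M(D+i\beta)^{-1}:H^{-1/4}\to H^{1/4}$ is causal and bounded uniformly for large
$\beta$. If $A=A_1+A_2$, then
\[
\Big|\int\langle p_1,Ap_2\rangle\,dt\Big|\lesssim
\big(\|A_1\|_{L^2}+\beta^{-1/2}\|A_2\|_{L^\infty}\big)\|p_1\|_\beta\|p_2\|_\beta .
\]
Take $A_1$ small and then $\beta$ large. A Neumann series gives a causal inverse
of $A-M(D+i\beta)$, continuous with respect to $A\in L^2(0,T)$. As
$e^{-\beta t}M(D)=M(D+i\beta)e^{-\beta t}$, the unique solution of
\eqref{eq.charge} is the restriction to $(0,T)$ of
\[
e^{\beta t}\big(A-M(D+i\beta)\big)^{-1}\big(e^{-\beta t}1_{t>0}W^*u_0\big).
\]

The function $u$ defined by \eqref{eq.w} is continuous with values in $L^2$. For
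constant $A$, its Laplace transform is
$\widehat u(z)=-i(-\Delta-z)^{-1}u_0+G_z\widehat q(z)$, with
$\widehat q(z)=-i(A-M(z))^{-1}G_{\bar z}^*u_0$. By \eqref{eq.Krein},
$u(t)=e^{-itH_A}u_0$. In general $M(D)^*q^T$ vanishes for $t>T$, so that
\eqref{eq.W} gives
\begin{equation}\label{eq.restart}
M(D)q^T+W^*u_0=W^*w_T\qquad\text{on }(T,\infty).
\end{equation}
Thus $1_{t>T}q$ is the charge of the solution issued from $u(T)$ at time $T$,
which is the composition law. Unitarity follows for step functions, and then
for all $A$ by convergence in norm.

Finally, let $\phi$ have its Fourier transform in
$C_0^\infty(\R^3\setminus\{0\})$, and let $\chi\in C_0^\infty(\R^3)$ equal $1$
near the centres. The function $\psi(t)=(1-\chi)e^{it\Delta}\phi$ belongs to
every $D(H_A)$. Both $(i\partial_t+\Delta)\psi$ and $\chi e^{it\Delta}\phi$ are
$O(t^{-2})$ in $L^2$. Hence
$\|U(0,t')\psi(t')-U(0,t)\psi(t)\|\le C_\phi/t$ for $t'>t\ge1$, first for step
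functions and then in general. By density, $\Omega$ exists.
\end{proof}

This proves part 1) of Theorem~\ref{th.main}.

\subsection{A pointwise identity}

In this subsection $T$ is fixed and we write $q$ for $q^T$. Set
\[
b=N(D)q+W^*u_0,\qquad F=\tfrac12W^*(w_T+u_0).
\]
By \eqref{eq.W}, and by \eqref{eq.charge}, \eqref{eq.restart} and causality, we
have in $H^{-1/4}$
\begin{equation}\label{eq.b}
b=R(D)q+F,\qquad
b=Kq+b_{\rm ext},\qquad b_{\rm ext}:=1_{t<0}W^*u_0+1_{t>T}W^*w_T .
\end{equation}
Define
\[
Q_\lambda=P_{>\lambda}q\quad(\lambda>0),\qquad
Q_\lambda=P_{>\lambda}q-q\quad(\lambda<0),\qquad
\cQ(t)^2=\int_\R\frac{|Q_\lambda(t)|^2}{(1+|\lambda|)^{1/2}}\,d\lambda .
\]
For almost every $t$, $Q_\lambda(t)$ is defined for all $\lambda\ne0$, and
\begin{equation}\label{eq.Q}
\partial_\lambda Q_\lambda(t)=-\frac1{2\pi}\widehat q(\lambda)e^{-i\lambda t},
\qquad
\iint|Q_\lambda(t)|^2\frac{d\lambda\,dt}{|\lambda|^{1/2}}\lesssim\|q\|_{H^{1/4}}^2 .
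\end{equation}

\begin{proposition}\label{pr.identity}
The identity
\begin{equation}\label{eq.identity}
\langle q,Kq\rangle-2\Re\langle q,P_-b\rangle
=\int_\R\langle Q_\lambda,R'(\lambda)Q_\lambda\rangle\,d\lambda+2\Re\Pi(q,F)
\end{equation}
holds between distributions in $t$. On $(0,T)$ one has $P_-b\in L^{4/3}_{loc}$,
and the four terms are locally integrable functions.
\end{proposition}

\begin{proof}
By \eqref{eq.b}, $\langle q,b\rangle=\langle q,Kq\rangle$ is a real integrable
function. Consequently
\[
\langle q,Kq\rangle=2\Re P_-\langle q,b\rangle
=2\Re\Pi(q,R(D)q)+2\Re\Pi(q,F).
\]
For a Schwartz function $q$, formulas \eqref{eq.Pi} and \eqref{eq.Q} give
\[
\Pi(q,R(D)q)=\langle q,P_-R(D)q\rangle
-\int_\R\langle Q_\lambda,R(\lambda)\partial_\lambda Q_\lambda\rangle\,d\lambda .
\]
The matrix $R$ is Hermitian and $R(0)=0$. An integration by parts on each half
line yields
\[
2\Re\Pi(q,R(D)q)=2\Re\langle q,P_-R(D)q\rangle
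+\int_\R\langle Q_\lambda,R'Q_\lambda\rangle\,d\lambda .
\]
Every term is continuous from $H^{1/4}$ to the tempered distributions, so this
holds for $q\in H^{1/4}$. As $P_-F=0$, we obtain \eqref{eq.identity}. Finally
$P_-(Kq)\in L^{4/3}$, and $P_-b_{\rm ext}$ is smooth on $(0,T)$. The first three
terms of \eqref{eq.identity} are therefore locally integrable there, and so is
the fourth.
\end{proof}

We now bound the right hand side from below. For $n>1$, the radiation
$\Gamma\widehat q$ does not control $\widehat q$ near $\tau=0$, and low
frequencies must be treated separately. For $0<\ell\le\ell_1$, define two bounded
operators from $L^2(\R^3)$ to the space $\cX$ with values in
$\mathfrak h\oplus\C^n$:
\begin{align*}
\widehat{L_1\phi}&=-i\big(1_{(0,\ell)}\widetilde\phi,\
1_{(\ell,\infty)}(\Gamma^*\Gamma)^{-1}\Gamma^*\widetilde\phi\big),\\
\widehat{L_2\phi}&=\tfrac1{4\pi}\big(1_{(0,\ell)}\widetilde\phi,\
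1_{(\ell,\infty)}\Gamma^*\widetilde\phi\big).
\end{align*}
Put $r=(r_\lo,r_\hi)=L_1(w_T-u_0)$ and $a=(a_\lo,a_\hi)=L_2(w_T+u_0)$. Since
$\|w_T\|=\|u_0\|$, they are bounded in $\cX$ independently of $T$ and $A$. By
\eqref{eq.W},
\begin{equation}\label{eq.ra}
\widehat r_\lo=1_{(0,\ell)}\Gamma\widehat q,\qquad r_\hi=P_{>\ell}q,\qquad
\widehat F=\sqrt\tau\,(\Gamma^*\widehat a_\lo+\widehat a_\hi).
\end{equation}

\begin{proposition}\label{pr.coercive}
There are $c_0,C_0,\ell_0>0$, depending only on the centres, such that for
$0<\ell\le\ell_0$ and almost every $t\in(0,T)$
\begin{equation}\label{eq.coercive}
\langle q,Kq\rangle-2\Re\langle q,P_-b\rangle\ge
c_0\cQ^2+2\Re P_-\Phi(r,a)-C_0\big(\cS(r)^2+\cS(a)^2\big).
\end{equation}
Here $P_-\Phi$ is the pointwise singular integral of Appendix~\ref{se.Riesz}.
\end{proposition}

\begin{proof}
All constants below are independent of $\ell$. By \eqref{eq.ra},
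\begin{equation}\label{eq.Sr}
\cS(r)^2=\int_0^\ell|P_{>\lambda}r_\lo|^2\frac{d\lambda}{2\sqrt\lambda}
+\sqrt\ell\,|Q_\ell|^2+\int_\ell^\infty|Q_\lambda|^2\frac{d\lambda}{2\sqrt\lambda}.
\end{equation}
For $0<\lambda\le\ell$, let
$e_\lambda=\Gamma(\lambda)Q_\lambda-P_{>\lambda}r_\lo$. Then
$\partial_\lambda e_\lambda=\Gamma'(\lambda)Q_\lambda$ and
$e_\ell=\Gamma(\ell)Q_\ell$. By \eqref{eq.Gamma} and the Cauchy--Schwarz
inequality, $|e_\lambda|\lesssim|Q_\ell|+\cQ\sqrt{\log(\ell/\lambda)}$. Hence
\begin{equation}\label{eq.e}
\int_0^\ell\big(|e_\lambda|^2+|\Gamma(\lambda)Q_\lambda|^2\big)
\frac{d\lambda}{\sqrt\lambda}\lesssim\sqrt\ell\,\cQ^2+\cS(r)^2 .
\end{equation}
Use \eqref{eq.pos} and \eqref{eq.e} for $\lambda<\ell$, and \eqref{eq.Sr} for
$\lambda>\ell$. This gives
\begin{equation}\label{eq.first}
\int_\R\langle Q_\lambda,R'Q_\lambda\rangle\,d\lambda
\ge(c_1-C\sqrt\ell)\,\cQ^2-C\cS(r)^2 .
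\end{equation}

Next we split $F$ as in \eqref{eq.ra}. The contribution of $a_\hi$ to
$\Pi(q,F)$ only involves frequencies of $q$ larger than $\ell$, and equals
$\Pi(r_\hi,D^{1/2}a_\hi)$. By \eqref{eq.Pi}, the contribution of $a_\lo$ is
\[
-\int_0^\ell\sqrt\lambda\,\langle\Gamma Q_\lambda,
\partial_\lambda P_{>\lambda}a_\lo\rangle\,d\lambda
=\Pi(r_\lo,D^{1/2}a_\lo)+J,
\]
where, after an integration by parts,
\[
J=\int_0^\ell\big\langle\partial_\lambda(\sqrt\lambda\,e_\lambda),
P_{>\lambda}a_\lo\big\rangle\,d\lambda .
\]
There are no boundary terms, because $P_{>\ell}a_\lo=0$, $\widehat a_\lo\in L^1$
and $\sqrt\lambda\,e_\lambda\to0$ as $\lambda\to0$. Lemma~\ref{le.para} now gives
$\Pi(q,F)=P_-\Phi(r,a)+J$. Since
$|\partial_\lambda(\sqrt\lambda\,e_\lambda)|\lesssim
\lambda^{-1/2}|e_\lambda|+|Q_\lambda|$, the bound \eqref{eq.e} implies
\[
|J|\lesssim\big(\sqrt\ell\,\cQ^2+\cS(r)^2\big)^{1/2}\cS(a)
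\lesssim\sqrt\ell\,\cQ^2+\cS(r)^2+\cS(a)^2 .
\]
In particular $J\in L^1$, so that the distribution $\Re P_-\Phi(r,a)$ is locally
integrable on $(0,T)$. Lemma~\ref{le.Riesz}-a) identifies it with the pointwise
singular integral. We conclude from \eqref{eq.identity} and \eqref{eq.first} by
taking $\ell_0$ small.
\end{proof}

\subsection{Counting the trapped states}

From now on $u_0\in\cB$, that is $w_T\rightharpoonup0$, and $\ell\le\ell_0$ is
fixed.

\begin{lemma}\label{le.limit}
For $j=1,2$, $\cS(L_jw_T)\to0$ in $L^2_{loc}(\R)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Assume $\|u_0\|=1$ and let $t+1\le T<T'$. Put $p=q^{T'}-q^T$ and
\[
Z_\lambda=P_{>\lambda}p(t)
=\frac i{2\pi}\int e^{i\lambda(s-t)}\frac{p(s)}{s-t}\,ds .
\]
The function $(s-t)^{-1}1_{[T,T']}(s)$ is a superposition of indicators
$1_{[T,\sigma]}(s)$, with positive weights of total mass $(T-t)^{-1}$. Moreover
$\|W(1_{[T,\sigma]}q)\|=\|w_\sigma-w_T\|\le2$. Therefore
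\begin{gather*}
\int_0^\infty\sqrt\lambda\,|\Gamma Z_\lambda|^2d\lambda
=\Big\|W\frac p{\cdot-t}\Big\|^2\le\frac4{(T-t)^2},\\
\int_0^\infty\sqrt\lambda\,|\Gamma\partial_\lambda Z_\lambda|^2d\lambda
=\|Wp\|^2\le4 .
\end{gather*}
Let $0<\mu<\ell$. By \eqref{eq.Gamma} and the inequality
$\sup|Z|^2\le2\|Z\|_{L^2}\|\partial_\lambda Z\|_{L^2}$ on $(\mu,\infty)$,
\begin{equation}\label{eq.Z}
\int_\mu^\infty\sqrt\lambda\,|Z_\lambda|^2d\lambda
+\sup_{\lambda\ge\mu}|Z_\lambda|^2\le\frac{C_\mu}{T-t}.
\end{equation}
Let $x=L_j(w_{T'}-w_T)$. Up to a constant factor,
$\widehat x_\lo=1_{(0,\ell)}\Gamma\widehat p$ and
$\widehat x_\hi=1_{(\ell,\infty)}m\widehat p$, where $m=1$ or
$m=\Gamma^*\Gamma$. Integrating by parts,
\begin{align*}
P_{>\lambda}x_\lo(t)&=\Gamma(\lambda)Z_\lambda-\Gamma(\ell)Z_\ell
+\int_\lambda^\ell\Gamma'(\tau)Z_\tau\,d\tau&&(\lambda\le\ell),\\
P_{>\lambda}x_\hi(t)&=m(\lambda)Z_\lambda
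+\int_\lambda^\infty m'(\tau)Z_\tau\,d\tau&&(\lambda\ge\ell).
\end{align*}
As $|m'|\lesssim\tau^{-1}$, the last integral is at most
$C_\mu\lambda^{-3/4}(T-t)^{-1/2}$. For $\lambda<\ell$ one has
$P_{>\lambda}x_\hi=P_{>\ell}x_\hi$. For $\lambda<\mu$ we only use
$|P_{>\lambda}x_\lo|\le\|\widehat x_\lo\|_{L^1}\lesssim1$. With \eqref{eq.Z},
these bounds give
\[
\cS\big(L_j(w_{T'}-w_T)\big)(t)^2\le C\sqrt\mu+\frac{C'_\mu}{T-t}.
\]
For a bounded interval $I$, $\phi\mapsto\|\cS(L_j\phi)\|_{L^2(I)}$ is a
continuous seminorm on $L^2(\R^3)$, hence weakly lower semicontinuous. Let
$T'\to\infty$, then $T\to\infty$, then $\mu\to0$.
\end{proof}

Let $E\subset\cB$ be finite dimensional, and let $C_2\ge0$. For almost every $t$,
\[
\cE^T_t(u_0)=2\Re P_-\Phi(r,a)(t)-C_2\big(\cS(r)(t)^2+\cS(a)(t)^2\big)
\]
is a Hermitian form on $E$, and so is each term of \eqref{eq.coercive}. An
inequality between such forms, valid almost everywhere for each $u_0$, holds
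almost everywhere for all $u_0\in E$ at once: it suffices to use a countable
dense subset of $E$.

\begin{proposition}\label{pr.tail}
As $T\to\infty$, $\cE_t^T$ converges locally in measure to a form $\cE_t$. As
$t\to+\infty$, $t\,\cE_t\to\frac1{2\pi}\|\cdot\|^2$ in density.
\end{proposition}

\begin{proof}
By polarization it is enough to consider one vector $u_0$. Put
$r^\infty=-L_1u_0$ and $a^\infty=L_2u_0$, and define $\cE_t$ with these in place
of $r,a$. By Lemmas~\ref{le.limit} and \ref{le.para}, the functions
$\Phi(r,a)$, $\cS(r)^2$ and $\cS(a)^2$ are bounded in $L^1$ and converge in
$L^1_{loc}$ to the corresponding functions of $r^\infty,a^\infty$.
Lemma~\ref{le.Riesz}-b) gives the first assertion.

Since $u_0$ is the weak limit of $-iWq^T$, we have
$\widetilde u_0(\tau)\in\Ran\Gamma(\tau)$ almost everywhere, that is
$\Gamma(\Gamma^*\Gamma)^{-1}\Gamma^*\widetilde u_0=\widetilde u_0$. Hence
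\[
\int\Phi(r^\infty,a^\infty)\,dt
=\frac1{2\pi}\int_0^\infty\sqrt\tau\,
\Big\langle i\widetilde u_0,\frac{\widetilde u_0}{4\pi}\Big\rangle\,d\tau
=-\frac i2\|u_0\|^2 .
\]
By Lemma~\ref{le.Riesz}-c),
$tP_-\Phi(r^\infty,a^\infty)(t)\to\frac1{4\pi}\|u_0\|^2$ in density, while
$t\,\cS(r^\infty)^2$ and $t\,\cS(a^\infty)^2$ tend to $0$ in density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}-2)]
Take $C_2=C_0$. The value $q^T(t)=q(t)$ does not depend on $T>t$. By
\eqref{eq.coercive}, for almost every $t<T$, every $u_0\in E$ with $q(t)=0$
satisfies $\cE_t^T(u_0)\le0$. Let $T\to\infty$ along a sequence for which
$\cE_t^T\to\cE_t$ almost everywhere. Then, for almost every $t>0$ and all
$u_0\in E$,
\[
q(t)=0\quad\Longrightarrow\quad\cE_t(u_0)\le0 .
\]
By Proposition~\ref{pr.tail}, $\cE_t$ is positive definite outside a set of
density zero. So there is a time $t$ at which the linear map
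$E\ni u_0\mapsto q(t)\in\C^n$ is injective. Hence $\dim E\le n$, and
$\dim\cB\le n$. The asymptotic formula follows from
$L^2=\Ran\Omega\oplus\cB$ and the definition of $\Omega$.
\end{proof}

\subsection{Comparison with the frozen Hamiltonian}

Assume now that $A$ is bounded and Lipschitz; constants may depend on the
corresponding bounds. We again write $q$ for $q^T$.

\begin{lemma}\label{le.Pplus}
Let $\delta>0$. For $\ell$ small enough, there are a constant $C$ and a bounded
operator $h:L^2(\R^3)\to L^2(\R;\C^n)$, independent of $T$, such that for almost
every $t\in[1,T-1]$
\[
|P_+b|\le\delta\big(|q|+\cQ\big)+|hu_0|+C\cS(r)
+C\Big(\frac1t+\frac1{T-t}\Big)\|u_0\| .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on
$[2,\infty)$. For $\Lambda\ge1$ put $\chi_\Lambda=\chi(\cdot/\Lambda)$ and
$\psi=1_{(0,\infty)}-\chi_\Lambda$. By the definition of $b$ and \eqref{eq.b},
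\begin{align*}
P_+b={}&\psi(D)W^*u_0+\psi(D)N(D)q+K\chi_\Lambda(D)q\\
&+\chi_\Lambda(D)b_{\rm ext}+[\chi_\Lambda(D),K]q .
\end{align*}
The first term is $hu_0$. The second one equals
$\int_0^{2\Lambda}(\psi N)'(\lambda)Q_\lambda\,d\lambda$, because $N(0)=0$. From
$N'_{jl}=ie^{i\sqrt\lambda d_{jl}}/(8\pi\sqrt\lambda)$ we get
\[
|N'(\lambda)v|\lesssim\lambda^{-1/2}\Big|\sum_jv_j\Big|+|v|
\lesssim\lambda^{-1/2}|\Gamma(\lambda)v|+|v| .
\]
By \eqref{eq.e} and \eqref{eq.Sr}, the second term is thus at most
$C\sqrt\ell\,\cQ+C_\Lambda\cS(r)$, with $C$ independent of $\Lambda$. The third
term is $K\int\chi_\Lambda'(\lambda)Q_\lambda\,d\lambda$, and is at most
$C_\Lambda\cS(r)$.

The convolution kernel of $\chi_\Lambda(D)$ is
$\frac12\delta_0+\mathrm{p.v.}\,\theta(\Lambda s)/s$, with $\theta$ in the
Schwartz class. The distribution $b_{\rm ext}$ vanishes on $(0,T)$ and
$\|b_{\rm ext}\|_{H^{-1/4}}\lesssim\|u_0\|$. So the fourth term is at most
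$C_\Lambda(t^{-1}+(T-t)^{-1})\|u_0\|$.

For the last term, suppose first that $q$ is a Schwartz function, and write
$q(s)=q(t)+(s-t)g(s)$. Then
$\widehat g(\lambda)=-2\pi ie^{i\lambda t}Q_\lambda(t)$, so that
$\|g\|_{H^{-1}}\lesssim\cQ(t)$. Moreover
\begin{align*}
[\chi_\Lambda(D),K]q(t)={}&\int\theta(\Lambda(t-s))\frac{K(s)-K(t)}{t-s}\,ds\ q(t)\\
&-\int\theta(\Lambda(t-s))\big(K(s)-K(t)\big)g(s)\,ds .
\end{align*}
The function multiplying $g$ is $O(\Lambda^{-1/2})$ in $H^1$. Hence
\[
|[\chi_\Lambda(D),K]q|\le C\Lambda^{-1}|q|+C\Lambda^{-1/2}\cQ .
\]
By density and \eqref{eq.Q}, this holds almost everywhere for $q\in H^{1/4}$. It
remains to take $\Lambda$ large and $\ell$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}-3)]
Take $E=\cB$. On $(0,T)$ we have $P_-b=Kq-P_+b$, so that the left hand side of
\eqref{eq.coercive} is $2\Re\langle q,P_+b\rangle-\langle q,Kq\rangle$. If
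$\delta$ is small in terms of $\varepsilon$ and $c_0$, Lemma~\ref{le.Pplus} gives
\[
2|q||P_+b|\le\varepsilon|q|^2+c_0\cQ^2
+C_3\Big(\cS(r)^2+|hu_0|^2+\big(t^{-2}+(T-t)^{-2}\big)\|u_0\|^2\Big).
\]
Insert this in \eqref{eq.coercive}, take $C_2=C_0+C_3$, and let $T\to\infty$ as
before. For almost every $t>1$ and all $u_0\in\cB$,
\[
\big\langle q(t),(K(t)-\varepsilon)q(t)\big\rangle
\le-\cE_t(u_0)+C_3\big(|hu_0(t)|^2+t^{-2}\|u_0\|^2\big).
\]
After multiplication by $t$, the right hand side tends in density to
$-\frac1{2\pi}\|u_0\|^2$, as a form on $\cB$. Thus, outside a set of density
zero, $u_0\mapsto q(t)$ maps $\cB$ injectively onto a subspace where
$K(t)-\varepsilon$ is negative definite. This gives
$\dim\cB\le\nu(A(t)-\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.per}]
\textbf{1)} Periodicity gives $U(T_0,0)\Omega=\Omega e^{iT_0\Delta}$. So
$\Ran\Omega$ reduces $U(T_0,0)$, which is absolutely continuous on this space.
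The orthogonal complement has dimension at most $n$.

\textbf{2)} The set $\{t>0\,|\,|A(t)-A(t_0)|<\varepsilon\}$ has positive lower
density, and on it $\nu(A(t)-\varepsilon)\le\nu(A(t_0)-2\varepsilon)$. Apply
Theorem~\ref{th.main}-3) and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th.line}}

Take $n=1$, $y_1=0$ and $A=\alpha/8\pi$. The map
$(\iota u)(x)=u(|x|)/(\sqrt{2\pi}\,|x|)$ is unitary from the even functions on
$\R$ onto the radial functions on $\R^3$. For constant $\alpha$ it transforms
$-\partial_x^2+\alpha\delta_0$ into $H_A$, the charge being $\sqrt{8\pi}\,u(0)$.
Odd functions evolve freely. Proposition~\ref{pr.charge} thus provides the
propagator of \eqref{eq.line} for $\alpha\in L^2_{loc}$.

Every distributional solution $\psi\in C(I;H^1)$ of \eqref{eq.line}, in
particular those of \cite{HMN}, is given by this propagator. To see this, let
$I$ be compact and let $\alpha_m\to\alpha$ in $L^2(I)$ be step functions. Let
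$u_m$ be the corresponding solutions with a fixed datum in $H^1$. Then
\[
\Big|\frac d{dt}\langle u_m,\psi\rangle\Big|
=|\alpha_m-\alpha|\,|u_m(t,0)|\,|\psi(t,0)| .
\]
This tends to $0$ in $L^1(I)$, because the charges are bounded in $L^2(I)$. Hence
$U(s,t)\psi(t)$ is independent of $t$.

\medskip\noindent\textbf{1)} The existence of $\Omega$ is proved as in
Proposition~\ref{pr.charge}, and the elements of $\cB$ are even. In $L^2(\R^d)$,
\[
e^{it\Delta}\phi=(4\pi it)^{-d/2}e^{i|x|^2/4t}(\mathcal F\phi)(x/2t)+o(1),
\qquad\mathcal F\phi(\xi)=\int e^{-i\xi\cdot x}\phi\,dx .
\]
So for every radial $\phi$ there is an even $\phi_1$ with
$\|e^{it\Delta}\phi-\iota e^{it\Delta}\phi_1\|\to0$. It follows that $\iota$ maps
trapped states to trapped states. Both assertions now follow from
Theorem~\ref{th.main}, since $M(0)=0$.

\medskip\noindent\textbf{2)} By translation in time, it suffices to prove the
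estimate on $(0,T)$ with a constant independent of $T$. Let $q=q^T$ be the charge
of the even part of $u$. The Laplace transform of \eqref{eq.w} shows that, for
almost every $(t,x)\in(0,T)\times\R$,
\[
u(t,x)=u^{\rm Dir}(t,x)+(8\pi)^{-1/2}\big(e^{i|x|\sqrt D}q\big)(t).
\]
Here $u^{\rm Dir}$ is the evolution of $u_0$ with a Dirichlet condition at $0$.
On each half line it corresponds to a radial free wave in $\R^3$. The smoothing
estimate $\int\||x|^{-1}e^{it\Delta}\phi\|^2_{L^2(\R^3)}dt\le C\|\phi\|^2$ of
\cite{KY} therefore gives
$\iint x^{-2}|u^{\rm Dir}|^2dx\,dt\lesssim\|u_0\|^2$.

For a Schwartz function $q$, an integration by parts gives
\[
\frac{(e^{i|x|\sqrt D}q)(t)-q(t)}{|x|}
=\int_\R\frac{ie^{i|x|\sqrt\lambda}}{2\sqrt\lambda}\,Q_\lambda(t)\,d\lambda .
\]
In the variable $|\lambda|^{1/2}$, this is the sum of a Fourier transform and a
Laplace transform, both bounded on $L^2(0,\infty)$. The square of its $L^2(dx)$
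norm is thus $\lesssim\int|Q_\lambda(t)|^2|\lambda|^{-1/2}d\lambda$. By
\eqref{eq.Q} and Fatou's lemma, this bound extends to $q\in H^{1/4}$ and almost
every $t$.

For $n=1$, $\Gamma$ is an isometry and
$R'(\lambda)=1_{\lambda<0}/(8\pi|\lambda|^{1/2})$. By \eqref{eq.W}, $r=P_+q$ and
$a=D^{-1/2}F$ have norms $\lesssim\|u_0\|$ in $\cX$, and
$\Pi(q,F)=P_-\Phi(r,a)$. When $q(t)=0$, the identity \eqref{eq.identity} becomes
\[
\int_{-\infty}^0\frac{|Q_\lambda(t)|^2}{8\pi|\lambda|^{1/2}}\,d\lambda
=-2\Re P_-\Phi(r,a)(t).
\]
Hence, for almost every $t$ and all $u_0\in E$ with $q(t)=0$,
\[
\int\frac{|u(t,x)|^2}{x^2}\,dx\lesssim
\int\frac{|u^{\rm Dir}(t,x)|^2}{x^2}\,dx+\cS(r)(t)^2+|P_-\Phi(r,a)(t)| .
\]
As $\dim E=2$, there is a unit vector with $q(t)=0$ for almost every $t$. The
right hand side is bounded by the sum of the moduli of the matrix entries of
three sesquilinear forms, in an orthonormal basis of $E$. Each entry has a weak
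$L^1$ norm bounded by an absolute constant, by Lemma~\ref{le.para} and
\eqref{eq.Kolmogorov}. This proves the estimate.

\medskip\noindent\textbf{3)} For $-1\le t<0$ put $s=-1/t$ and
\[
\widetilde\alpha(s)=|t|\,\alpha(t),\qquad
(V_tv)(x)=|t|^{-1/2}e^{ix^2/4t}\,v(x/|t|).
\]
Extend $\widetilde\alpha$ by $0$ for $s<1$, so that
$\widetilde\alpha\in L^2_{loc}(\R)$. The operators $V_t$ are unitary, and
\begin{equation}\label{eq.conformal}
U_\alpha(t,-1)V_{-1}=V_t\,U_{\widetilde\alpha}(s,1).
\end{equation}
Indeed, suppose that $\widetilde\alpha$ is a step function and that
$v(1)\in H^1$, $xv(1)\in L^2$. By the usual virial estimate, the solution $v(s)$
is continuous with values in this weighted space. The pseudo-conformal
invariance of the free equation and the scaling of the jump condition show that
$V_tv(s)$ is a solution of \eqref{eq.line} in $C(H^1)$. This gives
\eqref{eq.conformal}, and the general case follows by continuity with respect to
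the datum and the coupling.

For $\alpha=0$, \eqref{eq.conformal} reads
$V_te^{is\Delta}=e^{i(t+1)\Delta}V_{-1}e^{i\Delta}$. These operators and their
adjoints converge strongly to unitary operators as $t\uparrow0$. Now write
\[
U_\alpha(t,-1)V_{-1}=\big(V_te^{is\Delta}\big)\,e^{-is\Delta}U_{\widetilde\alpha}(s,1)
\]
and apply 1) to $\widetilde\alpha$, with initial time $1$. The second factor
tends weakly to $0$ on $\cB$, and strongly on $\cB^\perp$ to the unitary map
$\Omega^*:\cB^\perp\to L^2$. We take $\cB_0=V_{-1}\cB$. For $\alpha=-2/|t|$ one
has $\widetilde\alpha=-2$ on $[1,\infty)$, and $\cB$ is spanned by $e^{-|x|}$.
\hfill$\square$

\appendix

\section{A one-sided paraproduct}\label{se.para}

Functions take their values in a Hilbert space. For $x\in H^{1/4}$ and
$F\in H^{-1/4}$, the product $\langle x,F\rangle$ is a tempered distribution in
$t$. Its Fourier transform at $\zeta$ is
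\[
\frac1{2\pi}\int\langle\widehat x(\tau),\widehat F(\tau+\zeta)\rangle\,d\tau
=O\big((1+|\zeta|)^{1/4}\|x\|_{H^{1/4}}\|F\|_{H^{-1/4}}\big).
\]
We define $\Pi(x,F)=P_-\langle x,F\rangle$ by keeping the part $\zeta<0$. It
collects the interactions in which the frequency of $F$ lies below that of $x$.
Unlike in Bony's decomposition, the frequencies are compared with their signs. If
$\widehat F\in L^1$ and $\widehat x\in L^1+L^2$, Fubini's theorem gives
\begin{equation}\label{eq.Pi}
\Pi(x,F)(t)=\frac1{2\pi}\int_\R
\big\langle P_{>\lambda}x(t),\widehat F(\lambda)e^{-i\lambda t}\big\rangle\,d\lambda .
\end{equation}

Let $\cX$ be the space of all $x$ such that $\widehat x$ is a function supported
in $[0,\infty)$ with
$\|x\|_\cX^2=\frac1{2\pi}\int\sqrt\tau\,|\widehat x|^2d\tau<\infty$. For
$x,y\in\cX$ and $F=D^{1/2}y$, the integral defining the Fourier transform of
$\Pi(x,F)$ is bounded on $\zeta<0$, so that $\Pi(x,F)$ still makes sense. Set
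\[
\Phi(x,y)(t)=\int_0^\infty\langle P_{>\lambda}x(t),P_{>\lambda}y(t)\rangle
\frac{d\lambda}{2\sqrt\lambda},\qquad\cS(x)=\Phi(x,x)^{1/2}.
\]

\begin{lemma}\label{le.para}
For $x,y\in\cX$ one has $\|\cS(x)\|_{L^2}=\|x\|_\cX$,
$|\Phi(x,y)|\le\cS(x)\cS(y)$, and
\[
\int\Phi(x,y)\,dt=\frac1{2\pi}\int_0^\infty\sqrt\tau\,
\langle\widehat x,\widehat y\rangle\,d\tau,\qquad
\Pi(x,D^{1/2}y)=P_-\Phi(x,y).
\]
\end{lemma}

\begin{proof}
The first two assertions follow from Plancherel's theorem and the
Cauchy--Schwarz inequality. Thus $\Phi(x,y)\in L^1$. By Fubini's theorem, its
Fourier transform at $\zeta$ is
\[
\frac1{2\pi}\int\min(\tau,\tau+\zeta)^{1/2}\,
\langle\widehat x(\tau),\widehat y(\tau+\zeta)\rangle\,d\tau .
\]
Take $\zeta=0$ for the third assertion and $\zeta<0$ for the last one.
\end{proof}

\section{The Riesz projection of an integrable function}\label{se.Riesz}

For $g\in L^1(\R)$, the singular integral
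\[
P_-g(t)=\frac12g(t)+\frac i{2\pi}\,\mathrm{p.v.}\!\int\frac{g(s)}{t-s}\,ds
\]
exists almost everywhere and satisfies Kolmogorov's inequality \cite{Stein}
\begin{equation}\label{eq.Kolmogorov}
|\{t\,|\,|P_-g(t)|>\eta\}|\le C\|g\|_{L^1}/\eta .
\end{equation}
It agrees with the distribution $1_{(-\infty,0)}(D)g$ when $g\in L^1\cap L^2$.

\begin{lemma}\label{le.Riesz}
Let $g\in L^1(\R)$.
\begin{description}
\item[a)] If the real part of the distribution $1_{(-\infty,0)}(D)g$ is locally
integrable on an open set, it is equal there almost everywhere to the real part
of the singular integral.
\item[b)] If $g_k$ is bounded in $L^1$ and tends to $g$ in $L^1_{loc}$, then
$P_-g_k\to P_-g$ locally in measure.
\item[c)] As $t\to+\infty$, $tg(t)\to0$ and $tP_-g(t)\to\frac i{2\pi}\int g$ in
density.
\end{description}
\end{lemma}

\begin{proof}
\textbf{a)} Let $g_\varepsilon$ be a mollification of $g$. On the open set,
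$\Re P_-g_\varepsilon$ tends in $L^1_{loc}$ to the first function. By
\eqref{eq.Kolmogorov}, it tends in measure to the second one.

\textbf{b)} Split $g_k-g$ at $|s|=\rho$. The inner part is handled by
\eqref{eq.Kolmogorov}. The outer part contributes $O(1/\rho)$ on
$|t|\le\rho/2$, uniformly in $k$.

\textbf{c)} Both limits are clear when $g$ has compact support. In general write
$g=g_1+g_2$, with $g_1$ compactly supported and $\|g_2\|_{L^1}$ as small as we
wish. By Chebyshev's inequality and \eqref{eq.Kolmogorov}, the set of
$t\in[0,\rho]$ where $t(|g_2|+|P_-g_2|)>\delta$ has measure at most
$C\rho\|g_2\|_{L^1}/\delta$.
\end{proof}

\end{document}
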